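\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{intropoly}{Theorem \ref{ThmPoly}}
\newtheorem*{intromat}{Corollary \ref{CorMat}}
\newtheorem*{introht}{Corollary \ref{CorHt}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Colorful syzygies for matroids and polymatroids]
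{Colorful syzygies of ideals for matroids and polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The syzygetic Helly theorem of G.~Fl{\o}ystad concerns multigraded ideals with linear resolution and with elements of every pure color. It extends the transversal case of a theorem of G.~Kalai and R.~Meshulam. We drop the hypothesis on pure colors. For every polymatroid and every $l$ we find the exact condition on the coordinate primes containing the ideal which forces an $l$'th syzygy with multidegree in the polymatroid. For every matroid we give the optimal lower bound on the number of such syzygies, also taking into account the heights of the pure color parts of the ideal.
\end{abstract}

\maketitle

{\small 2020 MSC: Primary 13D02. Secondary 13F55, 05B35, 52A35.}

\section{Introduction}

The colorful Helly theorem of Lov\'asz and B\'ar\'any \cite{Ba} was put in matroid form by Kalai and Meshulam \cite{KM}. If a $d$-Leray complex $Y$ on $V$ contains a matroid on $V$ with rank function $\rho$, then $\rho(V\setminus\tau)\le d$ for some face $\tau$ of $Y$. The colorful theorem corresponds to the matroid of transversals of a partition of $V$.

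Fl{\o}ystad \cite{Fl} carried the transversal case over to commutative algebra. Let $S$ be a polynomial ring whose variables are divided into $r$ colors, so that $S$ is $\NN^r$-graded. Call a multigraded ideal $I$ \emph{$(d+1)$-linear} if it is generated in degree $d+1$ and has linear resolution. His main theorem says that if such an ideal has an element of each pure color, then
\begin{equation}\label{EqFl}
\beta_{l,a}(S/I)\ \ge\ \binom{s-1}{l-1}
\end{equation}
for each $a\in\NN^r$ of total degree $|a|=d+l$ with $s$ nonzero coordinates. The other matroids are not covered by this, and nothing is said about ideals lacking a pure color.

We treat all matroids, and all polymatroids $P\sus\NN^r$. Say that a set $A$ of colors is a \emph{cover} of $I$ if $I$ lies in the ideal generated by the variables with colors in $A$. Fl{\o}ystad's hypothesis is that the set of all colors is the only cover. Our first main result allows any family of covers.

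\begin{intropoly}
Let $I$ be $(d+1)$-linear, let $P\sus\NN^r$ be a polymatroid, and let $l\ge1$. Suppose every cover of $I$ contains the support of a vector in $P$ of total degree $d+l$ with at least $l$ nonzero coordinates. Then $\beta_{l,a}(S/I)\ne0$ for some $a\in P$.
\end{intropoly}

The condition on the covers cannot be weakened for any $P$ or $l$. The full theorem of Kalai and Meshulam is the case where $l=1$, $P$ is a matroid, and $I$ is a truncated Stanley-Reisner ideal.

Our second main result, Theorem \ref{ThmCount}, counts syzygies. Here are its two extreme cases.

\begin{intromat}
Let $I$ be $(d+1)$-linear and let $M$ be a matroid on the colors in which every cover of $I$ has rank at least $m$. Then for $l\ge 1$, summing over the independent sets,
\[ \sum_{\sigma\in M}\beta_{l,e_\sigma}(S/I)\ \ge\ \binom{m}{d+l}\binom{d+l-1}{l-1}. \]
\end{intromat}

\begin{introht}
Let $I$ be $(d+1)$-linear and let $h_i$ be the height of its intersection with the subring of color $i$. For $l\ge1$ and $|a|=d+l$, the number $\beta_{l,a}(S/I)$ is at least the coefficient of $u^{l-1}z^a$ in
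\[ \frac1{1+u}\prod_{i=1}^r\Big(\frac{1+uz_i}{1-z_i}\Big)^{h_i}. \]
Equality holds for all $l$ and $a$ if and only if $S/I$ is Cohen-Macaulay of codimension $\sum h_i$.
\end{introht}

Here $e_\sigma$ is the indicator vector of $\sigma$. The first bound is attained for every matroid, and the second for all heights. Putting all $h_i=1$ in the second gives (\ref{EqFl}). We also answer a question from \cite{Fl} in the negative, in Example \ref{ExQ}. For general polymatroids we prove existence but not a count; see Problem \ref{Prob}.

The closest later work we know is that of McGinnis \cite{Mc}. He bounds the regularity of multigraded ideals by means of generic initial ideals, and deduces the optimal colorful fractional Helly theorem for $d$-Leray complexes, conjectured by Bulavka, Goodarzi and Tancer \cite{BGT}. This concerns transversal matroids and elements of the ideal, and we claim no novelty for the case $l=1$ of the inequality in Corollary \ref{CorHt}. For a single color the extremal numbers are those of Herzog and K\"uhl \cite{HK}. Extensions of \cite{KM} in other directions, for simplicial complexes, are found in \cite{BKZ,KL,Ra,So}.

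As in \cite{Fl} we specialize the resolution of $I$ to a ring with fewer variables. Without pure colors there is no artinian quotient to compare with. For Theorem \ref{ThmPoly} we instead label multidegrees in the manner of Sperner's lemma (compare \cite{Lo}), and cancel the unwanted simplices by an exchange argument. For Theorem \ref{ThmCount} we combine an algebraic form of the vanishing argument in \cite{KM} with the pairing of free complexes and vector bundles due to Eisenbud and Schreyer \cite{ES} and Eisenbud and Erman \cite{EE}.

\medskip
Section 2 has the preliminaries on covers and polymatroids. Section 3 states the main results and translates them to Leray complexes. Theorem \ref{ThmPoly} is proved in Section 4 and Theorem \ref{ThmCount} in Section 5.

\section{Covers and polymatroids}

\subsection{Covers of ideals}
Let $S=\kk[X]$, where $X=X_1\cup\dots\cup X_r$ is a partition into finite nonempty sets and the variables of $X_i$ have degree $e_i\in\NN^r$. Ideals of $S$ are proper and $\NN^r$-graded, and $d\ge0$. Our statements are unaffected by field extension, so we take $\kk$ infinite. For $Z\sus[r]=\{1,\dots,r\}$ write $a(Z)=\sum_{i\in Z}a_i$ and $e_Z=\sum_{i\in Z}e_i$, and let $\one=e_{[r]}$.

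A set $A\sus[r]$ is a cover of $I$ exactly when $I$ has no nonzero element involving only colors outside $A$. So $I$ has an element of pure color $i$ if and only if every cover contains $i$. If each variable has its own color, the covers of a Stanley-Reisner ideal $I_Y$ are the complements of the faces of $Y$.

If $I$ is $(d+1)$-regular, its truncation $I_{\ge d+1}$ is $(d+1)$-linear. It has the same covers as $I$, and its intersections with the rings $\kk[X_i]$ have the same heights.

\subsection{Polymatroids}
Let $\rho:2^{[r]}\to\NN$ be nondecreasing and submodular, with $\rho(\emptyset)=0$. The (discrete) \emph{polymatroid} with rank function $\rho$ is
\[ P=\{a\in\NN^r : a(Z)\le\rho(Z)\text{ for all }Z\sus[r]\}, \]
see \cite{HH}. Examples are the boxes $\{a: a\le c\}$, and the sets $\{e_\sigma:\sigma\in M\}$ where $M$ is a matroid, identified with its family of independent sets. The vectors in $P$ of total degree at most $n$ form a polymatroid with rank function $\min(\rho,n)$.

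For $b\in\NN^r$ let $\ex(b)=\max_Z\,(b(Z)-\rho(Z))$. This is nonnegative, and zero exactly when $b\in P$. By submodularity the maximizing sets $Z$ are closed under union and intersection. Let $\mu(b)$ be the smallest and $\nu(b)$ the largest of them. When $b\in P$ they are the sets with $b(Z)=\rho(Z)$, and are called \emph{tight} for $b$.

\begin{lemma}\label{LemStep}
Let $b\in\NN^r$ and $b'=b+e_p$.

a. If $p\in\nu(b)$, then $\ex(b')=\ex(b)+1$ and $\nu(b')=\nu(b)$.

b. If $p\notin\nu(b)$, then $\ex(b')=\ex(b)$, $\nu(b')\supseteq\nu(b)$, and $\mu(b')=\mu(b)$.
\end{lemma}

\begin{proof}
In case a, the maximizers for $b'$ are the maximizers for $b$ which contain $p$. In case b, each $Z$ containing $p$ has $b(Z)-\rho(Z)\le\ex(b)-1$. So the maximum is unchanged, and the maximizers for $b$ are the maximizers for $b'$ which avoid $p$. In particular $\mu(b')\sus\mu(b)$. Then $\mu(b')$ avoids $p$, so it is a maximizer for $b$ and equals $\mu(b)$.
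\end{proof}

\subsection{Covers of complexes}
Let $T=\kk[y_1,\dots,y_r]$ with $\deg y_i=e_i$, and let $\pp_Z=(y_i:i\in Z)$. By a \emph{free complex} we mean a bounded graded complex $G_0\leftarrow G_1\leftarrow\cdots$ of finitely generated free $T$-modules with generators of degrees in $\NN^r$. It has \emph{type $(d,n)$} if $G_0=T^n$ is generated in degree $0$ and $G_j$ is generated in total degree $d+j$ for $j\ge1$.

Call $A$ a \emph{cover} of $G$ if the localization $G[y_i^{-1}:i\notin A]$ is not exact. Equivalently, $\pp_A$ contains the annihilator of the homology $H(G)$, which is a monomial ideal. If $A$ is not a cover, the localization is split exact.

\begin{lemma}\label{LemSpec}
Let $I$ be $(d+1)$-linear and let $F$ be the minimal free resolution of $S/I$. Map $S\to T$ by sending $x\in X_i$ to $\lambda(x)y_i$, for general $\lambda(x)\in\kk$. Then $F\otimes_ST$ has type $(d,1)$, and each of its covers is a cover of $I$.
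\end{lemma}

\begin{proof}
The type is clear. If $A$ is not a cover of $I$, then $I$ has a nonzero multihomogeneous element with colors outside $A$. For general $\lambda$ it maps to a nonzero multiple of a monomial in the $y_i$, $i\notin A$. This monomial annihilates $H(F\otimes_ST)=\Tor^S(S/I,T)$.
\end{proof}

Write $\Ext^k(G,N)$ for $H^k\Hom_T(G,N)$.

\begin{lemma}\label{LemExt}
Let $G$ be a free complex and $Z\sus[r]$.

a. If $Z$ is not a cover of $G$, and $J\sus T$ is generated by monomials in the $y_i$, $i\in Z$, then $\Ext^k(G,J)_0=0$ for all $k$.

b. If $|A\setminus Z|>k$ for every cover $A$ of $G$, then $\Ext^k(G,T/\pp_Z)=0$.
\end{lemma}

\begin{proof}
a. The modules $J$ and $J'=J[y_i^{-1}:i\notin Z]$ agree in all degrees in $\NN^r$. Hence $\Hom(G,J)_0=\Hom(G,J')_0$, which is exact since the localization of $G$ is split exact.

b. The image of the annihilator of $H(G)$ in the polynomial ring $T/\pp_Z$ has grade greater than $k$. So $\Ext^p_T(H_q(G),T/\pp_Z)=0$ for all $p\le k$ and all $q$, and the claim follows from the hyper-Ext spectral sequence.
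\end{proof}

\section{Colorful syzygies}

\subsection{Main results}

\begin{theorem}\label{ThmPoly}
Let $I$ be $(d+1)$-linear, let $P\sus\NN^r$ be a polymatroid, and let $l\ge1$. Suppose every cover of $I$ contains the support of a vector in $P$ of total degree $d+l$ with at least $l$ nonzero coordinates. Then $\beta_{l,a}(S/I)\ne0$ for some $a\in P$.
\end{theorem}

To see that the condition is the right one, let $\qq$ be generated by one variable of each color in a set $A$. The covers of $\qq^{d+1}$ are the sets containing $A$. The degrees of the $l$'th syzygies of $S/\qq^{d+1}$ are the vectors of total degree $d+l$, supported in $A$, with at least $l$ nonzero coordinates. So, given a family of subsets of $[r]$ closed under enlargement, the conclusion holds for all $(d+1)$-linear ideals with covers in the family \emph{if and only if} each member of the family satisfies the condition.

Taking $l=1$ and truncating the ideal gives the following. For boxes it is Fl{\o}ystad's theorem on $(d+1)$-regular ideals.

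\begin{corollary}\label{CorHelly}
Let $I$ be $(d+1)$-regular and let $P$ be a polymatroid in which every cover of $I$ has rank at least $d+1$. Then $I_a\ne0$ for some $a\in P$ with $|a|=d+1$.
\end{corollary}

In the next theorem $[u^{l-1}z^a]$ denotes the coefficient of $u^{l-1}z^a$ in a power series.

\begin{theorem}\label{ThmCount}
Let $I$ be $(d+1)$-linear, and let $[r]$ be the disjoint union of $D$ and $E$. Suppose $I\cap\kk[X_i]$ has height at least $h_i\ge 0$ for $i\in D$. Let $M$ be a matroid on $E$ in which $A\cap E$ has rank at least $m\ge0$ for every cover $A$ of $I$. Then for $l\ge1$, $t\ge0$ and $a\in\NN^D$ with $|a|+t=d+l$,
\[ \sum_{\sigma\in M,\ |\sigma|=t}\beta_{l,a+e_\sigma}(S/I)\ \ge\
\binom mt\,[u^{l-1}z^a]\ (1+u)^{t-1}\prod_{i\in D}\Big(\frac{1+uz_i}{1-z_i}\Big)^{h_i}. \]
All these inequalities are equalities for $I=\qq^{d+1}$, where $\qq$ is generated by $h_i$ variables of each color $i\in D$ and one variable of each color in an independent set of size $m$.
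\end{theorem}

The cases $D=\emptyset$ and $E=\emptyset$ give the next two statements. The assertion about equality is proved in Subsection \ref{SubPure}.

\begin{corollary}\label{CorMat}
Let $I$ be $(d+1)$-linear and let $M$ be a matroid on the colors in which every cover of $I$ has rank at least $m$. Then for $l\ge1$,
\[ \sum_{\sigma\in M}\beta_{l,e_\sigma}(S/I)\ \ge\ \binom{m}{d+l}\binom{d+l-1}{l-1}. \]
\end{corollary}

\begin{corollary}\label{CorHt}
Let $I$ be $(d+1)$-linear and let $h_i$ be the height of $I\cap\kk[X_i]$. For $l\ge1$ and $|a|=d+l$,
\[ \beta_{l,a}(S/I)\ \ge\ [u^{l-1}z^a]\ \frac1{1+u}\prod_{i=1}^r\Big(\frac{1+uz_i}{1-z_i}\Big)^{h_i}. \]
Equality holds for all $l$ and $a$ if and only if $S/I$ is Cohen-Macaulay of codimension $\sum h_i$.
\end{corollary}

Each positive power of $z$ has coefficient $1+u$ in $(1+uz)/(1-z)$. So Theorem \ref{ThmCount} with $E=\emptyset$ and all $h_i=1$ is (\ref{EqFl}).

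\begin{example}
Let $r=2$, $d=1$ and $h_1=h_2=2$. We get $\beta_{1,(1,1)}\ge4$, $\beta_{2,(2,1)}\ge8$ and $\beta_{3,(2,2)}\ge7$. The bounds from (\ref{EqFl}) are $1$, $1$ and $0$.
\end{example}

\subsection{Leray complexes}
A simplicial complex $Y$ is \emph{$d$-Leray} if its induced subcomplexes have no reduced homology over $\kk$ in dimensions $\ge d$. By Hochster's formula this means that $I_Y$ is $(d+1)$-regular.

\begin{corollary}\label{CorLeray}
Let $Y$ be a $d$-Leray complex on a disjoint union $V_1\cup\dots\cup V_p\cup E$, where $0\le p\le d+1$, and let $M$ be a matroid on $E$. Suppose every face $\tau$ has $|V_i\setminus\tau|\ge h_i$ for all $i$ and $\rho(E\setminus\tau)\ge m$. Then among the $(d+1)$-sets $\{v_1,\dots,v_p\}\cup\sigma$ with $v_i\in V_i$ and $\sigma\in M$, at least
\[ h_1\cdots h_p\binom{m}{d+1-p} \]
are nonfaces of $Y$.
\end{corollary}

\begin{proof}
Give each $V_i$ one color and each element of $E$ a color of its own. Apply Theorem \ref{ThmCount} to $(I_Y)_{\ge d+1}$ with $l=1$ and $a=(1,\dots,1)$. The monomials of the degrees in question are squarefree, and correspond to the sets in the statement.
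\end{proof}

For $p=0$ and $m=d+1$ this is the theorem of Kalai and Meshulam. For $p=d+1$ it is the conjecture of \cite{BGT} proved by McGinnis.

\section{Labelling multidegrees by a polymatroid}

In this section we prove Theorem \ref{ThmPoly}.

\subsection{Reductions}
Replacing $\rho$ by $\min(\rho,d+l)$, we assume that $|a|\le d+l$ on $P$. We may also assume $\rho(\{i\})>0$ for all $i$. Indeed, let $S'$ be generated by the variables whose colors have positive rank. Then $I\cap S'$ has the same Betti numbers as $I$ in degrees supported on these colors. A cover of $I\cap S'$ becomes a cover of $I$ when the other colors are added, so the hypothesis is inherited.

Let $G$ be the complex of Lemma \ref{LemSpec}. Each cover $A$ of $G$ has rank $d+l$ and contains an $l$-set $\sigma$ with $e_\sigma\in P$. Since $|\sigma\cap Z|\le\rho(Z)$, we get
\begin{equation}\label{EqCover}
\rho(A)=d+l,\qquad |A\setminus Z|\ge l-\rho(Z)\quad\text{for all }Z\sus[r].
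\end{equation}
Write $G_k=T\otimes U_k$, so that $\dim U_{k,a}=\beta_{k,a}(S/I)$. \emph{We assume that $U_{l,a}=0$ for all $a\in P$}, and derive a contradiction.

For $k\ge2$ the differential on $U_k$ is $\sum y_i\partial_i$, with $\partial_i:U_{k,a}\to U_{k-1,a-e_i}$. These operators satisfy $\partial_i\partial_j=-\partial_j\partial_i$ and $\partial_i^2=0$. On $U_{1,a}$ the differential is $w\mapsto\epsilon(w)y^a$ for a linear form $\epsilon$. Let $\partial$ be the differential on $\bigoplus U_k$ obtained by putting all $y_i=1$.

\subsection{The labels}
To each $b\in\NN^r$ with $|b|\ge d+1$ we attach a label $v(b)$, which is either a nonempty set or a vector:
\[ v(b)=\begin{cases}
\text{the set }\mu(b)&\text{if }b\notin P,\\
\text{the set }\nu(b)&\text{if }b\in P\text{ and }\nu(b)\ne\emptyset,\\
\text{the vector }b&\text{if }b\in P\text{ and }\nu(b)=\emptyset.
\end{cases} \]
There are finitely many labels. To a set label $Z$ we associate the ideal $J_Z=\pp_Z$, and to a vector label $b$ the ideal $J_b=(y^b)$. These are proper ideals. We have $y^b\in J_{v(b)}$, since $b(Z)\ge\rho(Z)>0$ when $v(b)=Z$.

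Let $\Lambda$ be the exterior algebra over $\kk$ on the labels, with the Koszul differential $\delta$ sending each label to $1$. Define $\varphi:U_k\to\Lambda^k$ recursively by
\[ \varphi(1)=1,\qquad \varphi(w)=v(a)\wedge\varphi(\partial w)\quad\text{for }w\in U_{k,a},\ k\ge1. \]
By induction $\delta\varphi(w)=\varphi(\partial w)-v(a)\wedge\varphi(\partial\partial w)=\varphi(\partial w)$, so $\varphi$ is a map of complexes.

A \emph{chain} of length $k$ is a sequence $\gamma=(b^1,\dots,b^k)$ in $\NN^r$ with $|b^1|=d+1$ and $b^{t+1}=b^t+e_{p_t}$. We call the $p_t$ its \emph{steps}. Unwinding the recursion gives, for $w\in U_{k,a}$,
\begin{equation}\label{EqPhi}
\varphi(w)=\sum_{\gamma}\epsilon(\partial_{p_1}\cdots\partial_{p_{k-1}}w)\ v(b^k)\wedge\dots\wedge v(b^1),
\end{equation}
summed over the chains ending in $b^k=a$. By Lemma \ref{LemStep} the sets $\nu(b^t)$ are nondecreasing along a chain, so the vector labels of a chain come first.

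Let $\Sigma$ be the simplicial complex whose faces are

(i) the collections of set labels whose union has rank less than $d+l$, and

(ii) the subsets of $\{v(b^1),\dots,v(b^k)\}$, for chains in $P$ of length $k\le l-1$.

\begin{lemma}\label{LemCancel}
The sum (\ref{EqPhi}) is unchanged if we keep only the chains whose labels form a face of $\Sigma$.
\end{lemma}

\begin{proof}
For a chain $\gamma$, let $b^1,\dots,b^i$ be its terms in $P$, so $0\le i\le l$. If $i=l$, its coefficient is zero because $U_{l,b^l}=0$. If two of its labels coincide, the wedge product is zero. So consider the chains with $i\le l-1$ and distinct labels. If $i=k$, the labels form a face of type (ii). Now let $i<k$.

\medskip
1. Suppose $\gamma$ has no vector label. For $i<t<k$ we have $\mu(b^t)\ne\mu(b^{t+1})$, so the step $p_t$ falls under Lemma \ref{LemStep}a. If $i\ge1$, so does the step $p_i$, since it leaves $P$. Hence $\nu$ is constant from $b=b^{\max(i,1)}$ on, and all the labels lie in $Z=\nu(b)$. If $i\ge1$, then $\rho(Z)=b(Z)\le d+i<d+l$. If $i=0$, then $\rho(Z)<b(Z)\le d+1$. In both cases the labels form a face of type (i).

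\medskip
2. Suppose $\gamma$ has a vector label, so $i\ge1$ and $\nu(b^1)=\emptyset$. We show that these chains cancel in pairs having the same labels.

Let $q=p_i$ be the step leaving $P$, so $q\in\nu(b^i)$. There is a unique $t$ with $1\le t<i$ such that $q\notin\nu(b^t)$ and $q\in Z:=\nu(b^{t+1})$. Put $p=p_t$. Then $p\notin\nu(b^t)$, as $b^{t+1}\in P$. Also $p\in Z$, since otherwise $Z$ would be tight for $b^t$. If $p=q$, the coefficient of $\gamma$ is zero. Otherwise let $\gamma'$ be the chain obtained by interchanging the steps $p_t$ and $p_i$. It differs from $\gamma$ only in that $b^j$ is replaced by $c^j=b^j-e_p+e_q$ for $t<j\le i$. We claim that
\begin{equation}\label{EqSwap}
c^j\in P\quad\text{and}\quad\nu(c^j)=\nu(b^j)\qquad(t<j\le i).
\end{equation}

Since $b^{t+1}\le b^j\in P$, the set $Z$ is tight for $b^j$, and $b^j$ agrees with $b^{t+1}$ on $Z$. Suppose $c^j\notin P$. Then some $Z'$ containing $q$ is tight for $b^j-e_p$. As $b^j\in P$, we have $p\notin Z'$, and $Z'$ is tight for $b^j$. So $Z\cap Z'$ is tight for $b^j$. On this set $b^j$ agrees with $b^t$, so it is tight for $b^t$. It contains $q$, contrary to $q\notin\nu(b^t)$. Thus $c^j\in P$.

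A set containing both $p$ and $q$ is tight for $b^j$ if and only if it is tight for $c^j$. Applying this first to $\nu(b^j)\supseteq Z$ and then to $\nu(c^j)$ proves (\ref{EqSwap}).

So $\gamma'$ has the same sequence of labels and the same $i$ as $\gamma$. It leaves $P$ by the step $p$, and $p\in Z\setminus\nu(b^t)$. Hence the construction applied to $\gamma'$ selects the same $t$ and returns $\gamma$. The coefficients of $\gamma$ and $\gamma'$ differ by a transposition of anticommuting operators, so the two terms cancel.
\end{proof}

For $\xi\in\Sigma$ let $J_\xi=\bigcap_{v\in\xi}J_v$, with $J_\emptyset=T$.

\begin{lemma}\label{LemFace}
$\Ext^{|\xi|}(G,J_\xi)_0=0$ for every $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
If $\xi$ has type (i), the union of its labels is not a cover by (\ref{EqCover}), and Lemma \ref{LemExt}a applies.

Let $\xi$ have type (ii), coming from $(b^1,\dots,b^k)$ with $k\le l-1$. If $\xi$ has no vector label, its members lie in $\nu(b^k)$, which has rank at most $|b^k|<d+l$. Then $\xi$ has type (i). So let $b^i$ be the last vector label in $\xi$. As $|\xi|<l$, Lemma \ref{LemExt}b and (\ref{EqCover}) with $Z=\emptyset$ give
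\begin{equation}\label{EqFree}
\Ext^{|\xi|}(G,T)=0.
\end{equation}
This settles the case $J_\xi=(y^{b^i})$.

In the remaining case $\xi$ has set labels, the smallest of them, $Z$, is disjoint from the support of $b^i$, and $J_\xi=y^{b^i}\pp_Z$. Let $t>i$ be the first index with $v(b^t)=Z$. Then $\rho(Z)=b^t(Z)\le t-i$. No $v(b^j)$ with $i<j<t$ is in $\xi$, so
\[ |\xi|\le k-(t-i-1)\le l-\rho(Z). \]
By Lemma \ref{LemExt}b and (\ref{EqCover}), $\Ext^{|\xi|-1}(G,T/\pp_Z)=0$. Together with (\ref{EqFree}) this gives $\Ext^{|\xi|}(G,\pp_Z)=0$ in all degrees, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPoly}]
Identify each face $\xi$, up to sign, with the wedge product of its labels. Let $C$ be the subcomplex of $T\otimes\Lambda$ with
\[ C_k=\bigoplus_{\xi\in\Sigma,\ |\xi|=k}J_\xi\cdot\xi, \]
where $\Lambda$ has multidegree $0$. For $w\in U_{k,a}$ put $\Phi(w)=y^a\varphi(w)$. Every term $b$ of a chain ending in $a$ has $y^a\in J_{v(b)}$. So by Lemma \ref{LemCancel}, $\Phi$ extends to a map of complexes $G\to C$ of multidegree $0$.

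By Lemma \ref{LemFace} we have $\Ext^k(G,C_k)_0=0$ for all $k$. Hence $H^0\Hom(G,C)_0=0$, and $\Phi$ is null-homotopic by a homotopy of multidegree $0$. Then $\Phi(1)=1$ is the boundary of an element of $C_1$ of multidegree $0$. But $C_1$ is a sum of proper ideals and vanishes in multidegree $0$. This is the contradiction.
\end{proof}

\section{Counting the syzygies}

\subsection{The subcomplex of a matroid}
Let $G$ be a free complex of type $(d,n)$ and $M$ a matroid on $[r]$, loops allowed. The generators of degrees $e_\sigma$, $\sigma\in M$, span a subcomplex $G^M$, again of type $(d,n)$. The next lemma plays the role of the homological argument in \cite{KM}.

\begin{lemma}\label{LemAcyc}
If every cover of $G$ has rank at least $m$ in $M$, then $H_j(G^M)_\one=0$ for $j<m-d$.
\end{lemma}

\begin{proof}
Let $L$ be the ideal generated by the $y^{\one-e_\sigma}$, $\sigma\in M$. For $a\in\NN^r$ we have $L_{\one-a}\ne0$ exactly when $a=e_\sigma$ with $\sigma\in M$. So $(G^M)_\one=(G\otimes L)_\one$.

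For each variable $y$, the flat complex $T\oplus T_y\to T_y$, $(f,g)\mapsto f-g$, is quasi-isomorphic to $T$. It has the subcomplex $T\to T_y$, with quotient $T_y$. Tensoring over all the variables, we get a bounded flat complex quasi-isomorphic to $T$ and filtered with quotients
\[ K_A=\check C_A[y_i^{-1}:i\notin A],\qquad A\sus[r], \]
where $\check C_A$ is the \v Cech complex computing local cohomology at $\pp_A$. It suffices to show $H_j(G\otimes L\otimes K_A)_\one=0$ for all $A$. If $A$ is not a cover, this complex is exact.

Let $A$ be a cover. The localization $L'=L[y_i^{-1}:i\notin A]$ is extended from the ideal $L_A\sus\kk[y_i:i\in A]$ generated by the $y^{e_A-e_\sigma}$, with $\sigma\sus A$ independent. This is the Alexander dual ideal of the matroid complex $M|_A$, which is Cohen-Macaulay. By the theorem of Eagon and Reiner \cite{ER}, the dual ideal of a Cohen-Macaulay complex has linear resolution. So $L_A$ has regularity $|A|-\rho(A)$; this also holds when $A$ is independent and $L_A$ is the unit ideal. Therefore $H^q_{\pp_A}(L')_{\one-a}\ne0$ implies
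\[ |A|-a(A)\le|A|-\rho(A)-q, \]
and so $|a|\ge m+q$. The generators of $G_{j+q}$ have $|a|\le d+j+q<m+q$. Thus $(G_{j+q}\otimes H^q_{\pp_A}(L'))_\one=0$ for all $q$, and $H_j(G\otimes L\otimes K_A)_\one=0$.
\end{proof}

\begin{proposition}\label{PropMat}
Let $G$ have type $(d,n)$, and let every cover of $G$ have rank at least $m\ge0$ in $M$. Then for $l\ge1$,
\[ \rank G^M_l\ \ge\ n\binom m{d+l}\binom{d+l-1}{l-1}. \]
\end{proposition}

\begin{proof}
Put $g=m-d$. We may assume $l\le g$. Let $b\in\NN^r$, let $Z$ be the set of its zero coordinates, and let $M'$ be obtained from $M$ by making the elements of $Z$ loops. Then $(G^M)_b\cong(G^{M'})_\one$, and covers have rank at least $m-|Z|$ in $M'$. By Lemma \ref{LemAcyc}, $H_j(G^M)_b=0$ for $j<g-|Z|$. It follows that for every $Z\sus[r]$,
\begin{equation}\label{EqLoc}
G^M[y_i^{-1}:i\notin Z]\ \text{ is exact in homological degrees }j<g-|Z|.
\end{equation}
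This complex consists of free modules and starts in degree $0$. So it splits in this range, and (\ref{EqLoc}) survives any base change.

Choose linear forms $\theta_1,\dots,\theta_r$ on $\PP^{g-1}$, any $g$ or fewer of which are independent. Substituting $\theta_i$ for $y_i$ in $G^M$ gives a complex $\mathcal G$ of sheaves with $\mathcal G_0=\mathcal O^n$ and $\mathcal G_j=\mathcal O(-d-j)^{n_j}$ for $j\ge1$, where $n_j=\rank G^M_j$. At most $g-1-j$ of the forms vanish on an irreducible subvariety of dimension at least $j$. By (\ref{EqLoc}), the homology sheaf $\mathcal H_j(\mathcal G)$ is zero at the generic point of such a subvariety. So its support has dimension less than $j$. For any vector bundle $\mathcal E$ we get $H^j(\mathcal H_j(\mathcal G)\otimes\mathcal E)=0$ for all $j\ge 0$, and hence the hypercohomology $\mathbb H^0(\mathcal G\otimes\mathcal E)$ vanishes.

Now use the other spectral sequence, as in \cite{EE,ES}. No differential leaves $H^0(\mathcal G_0\otimes\mathcal E)$, and those arriving come from subquotients of $H^{j-1}(\mathcal G_j\otimes\mathcal E)$. Therefore
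\[ n\cdot\dim H^0(\mathcal E)\ \le\ \sum_{j\ge1}n_j\dim H^{j-1}(\mathcal E(-d-j)). \]
Take $\mathcal E=\Omega^{l-1}(d+l)$, where $\Omega^p$ is the sheaf of $p$-forms. By Bott's formula, valid in any characteristic, $H^q(\PP^N,\Omega^p(k))$ vanishes except in three cases:
\begin{itemize}
\item $q=0$ and $k>p$, where the dimension is $\binom{k+N-p}{k}\binom{k-1}{p}$;
\item $q=p$ and $k=0$, where the dimension is $1$;
\item $q=N$ and $k<p-N$.
\end{itemize}
So the right side of the inequality is $n_l$, and the left side is $n\binom{m}{d+l}\binom{d+l-1}{l-1}$.
\end{proof}

\subsection{The pure colors}\label{SubPure}

\begin{proof}[Proof of Theorem \ref{ThmCount}]
For $i\in D$ choose an $h_i$-dimensional linear subspace of $\kk^{X_i}$ which meets the variety of $I\cap\kk[X_i]$ only at the origin. Let $W_i$ be its space of linear forms, placed in degree $e_i$. Let $W=\bigoplus W_i$ and $h=\dim W$, and let $Q$ be the polynomial ring on $W$, with graded maximal ideal $\mm$. In this proof $T=\kk[y_i:i\in E]$.

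Map $S\to Q\otimes T$ by restricting to these subspaces for the colors in $D$, and as in Lemma \ref{LemSpec} for the colors in $E$. Let $F$ be the minimal free resolution of $S/I$, with $F_j=S\otimes U_j$, and put
\[ G=F\otimes_S(Q\otimes T),\qquad \bar G=G\otimes_T\kk,\qquad H_j=H_j(\bar G). \]

\medskip
1. The image of $I$ in $Q$ contains a power of $\mm$, so the $H_j$ have finite length. We bound their degrees by a standard argument, see \cite{EHU}. Tensoring $\bar G$ with the \v Cech complex of $\mm$ shows that $H_j$ is a subquotient of $H^h_\mm(\bar G_{j+h})$. This vanishes in total degrees above $d+j$. Since $\bar G_j$ is generated in total degree $d+j$ for $j\ge1$, we conclude that $H_0=Q/\mm^{d+1}$, and that for $j\ge1$ the module $H_j$ is concentrated in total degree $d+j$. In particular $\mm H_j=0$ for $j\ge1$.

Consider the spectral sequence $\Tor^Q_i(H_j,\kk)\Rightarrow U_{i+j}$. Its terms with $i+j=l\ge1$ lie in total degree $d+l$, and the term with $i=j=0$ lies in degree $0$. So all differentials vanish, and for $l\ge 1$ we get an isomorphism of $\NN^r$-graded vector spaces
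\begin{equation}\label{EqSplit}
U_l\ \cong\ \Tor^Q_l(Q/\mm^{d+1},\kk)\ \oplus\ \bigoplus_{j=1}^l\wedge^{l-j}W\otimes H_j .
\end{equation}
Note also that
\begin{equation}\label{EqKoszul}
\sum_{i,a}\dim(\wedge^iW\otimes Q)_a\,u^iz^a=\prod_{i\in D}\Big(\frac{1+uz_i}{1-z_i}\Big)^{h_i}.
\end{equation}

\medskip
2. Let $t=0$. The space $\Tor_l^Q(Q/\mm^{d+1},\kk)_a=\Tor^Q_{l-1}(\mm^{d+1},\kk)_a$ consists of the Koszul cycles in $(\wedge^{l-1}W\otimes Q)_a$. The Koszul complex is exact in degree $a\ne0$. So the generating polynomial of its cycles in this degree is the coefficient of $z^a$ in (\ref{EqKoszul}) divided by $1+u$. The first summand of (\ref{EqSplit}) thus has exactly the dimension claimed as a lower bound.

\medskip
3. Let $t\ge1$. For $c\in\NN^D$, let $G^c$ be the part of $G$ whose degree in the colors of $D$ is $c$. It is a free complex over $T$. Let $A\sus E$. If $D\cup A$ is not a cover of $I$, then as in Lemma \ref{LemSpec} a monomial in the $y_i$, $i\in E\setminus A$, annihilates $H(G)$. So every cover of $G^c$ has rank at least $m$.

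The complex $G^c$ is the direct sum of a split exact complex and a minimal one. The generators of the minimal one in homological degree $j$ are given by the part of $H_j$ of $D$-degree $c$. If $|c|\le d$, it has type $(d-|c|,\dim Q_c)$ by part 1. For $j\ge1$ and $|c|+t=d+j$, Proposition \ref{PropMat} gives
\begin{equation}\label{EqH}
\sum_{\sigma\in M,\ |\sigma|=t}\dim(H_j)_{c+e_\sigma}\ \ge\ \dim Q_c\binom mt\binom{t-1}{j-1}.
\end{equation}
This also holds if $|c|>d$, since then $j>t$ and the right side is zero. By (\ref{EqSplit}) and (\ref{EqH}),
\[ \sum_{\sigma\in M,\ |\sigma|=t}\dim U_{l,a+e_\sigma}\ \ge\ \binom mt\sum_{j=1}^l\binom{t-1}{j-1}\dim(\wedge^{l-j}W\otimes Q)_a . \]
By (\ref{EqKoszul}) this is the stated bound.

\medskip
4. Let $I=\qq^{d+1}$ as in the statement, with independent set $B$. Every cover contains $B$, so the hypotheses hold. The Betti numbers are computed as in part 2, in the polynomial ring on the generators of $\qq$. In degree $a+e_\sigma$ they vanish unless $\sigma\sus B$. There are $\binom mt$ such sets $\sigma$, and each color in $\sigma$ contributes a factor $1+u$. So equality holds.
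\end{proof}

\begin{proof}[Proof of Corollary \ref{CorHt}]
It remains to characterize equality. Here $E=\emptyset$, and the kernel of $S\to Q$ is generated by $|X|-h$ linear forms. The $H_j$ are the Koszul homology modules of $S/I$ on these forms. By (\ref{EqSplit}), equality holds throughout if and only if $H_j=0$ for all $j\ge1$, that is, if and only if the forms are a regular sequence on $S/I$. As $H_0$ has finite length, this means that $S/I$ is Cohen-Macaulay of dimension $|X|-h$.
\end{proof}

\subsection{The image of the ideal}
Fl{\o}ystad shows that if $I$ has linear resolution and elements of each pure color, then its image under the general map $S\to T$ of Lemma \ref{LemSpec} has linear resolution. He asks whether the pure colors are needed for this. They are, which explains why we specialized the resolution rather than the ideal.

\begin{example}\label{ExQ}
Let the color classes be $\{x_1,x_2\}$, $\{x_3,x_4\}$ and $\{x_5,x_6\}$, and let
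\[ I=(x_1x_2x_3,\ x_2x_3x_4,\ x_3x_4x_5,\ x_4x_5x_6). \]
The successive colon ideals of the generators are $(x_1)$, $(x_2)$ and $(x_3)$, so $I$ has linear quotients and is $3$-linear. Its general image is
\[ (y_1^2y_2,\ y_1y_2^2,\ y_2^2y_3,\ y_2y_3^2). \]
The least common multiple $y_1^2y_2y_3^2$ of the first and last generators is divisible by neither of the other two. So there is a minimal relation of degree $5$, and the resolution of the image is not linear.
\end{example}

Our two main results suggest a common extension, which we have not been able to prove or disprove.

\begin{problem}\label{Prob}
Let $I$ be $(d+1)$-linear and $P$ a polymatroid. Suppose every cover of $I$ contains the support of a vector in $P$ of total degree $d+l$ with at least $s\ge l$ nonzero coordinates. Is $\sum_{a\in P}\beta_{l,a}(S/I)\ge\binom{s-1}{l-1}$?
\end{problem}

The answer is yes for $l=1$ and for $l=s$ by Theorem \ref{ThmPoly}, for matroids by Corollary \ref{CorMat}, and for boxes of rank $d+l$ by (\ref{EqFl}).

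\end{document}
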